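# On the Decidability of Module Checking and Control with Borel Objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Module checking, control in reactive environments and Strategy Logic all reason about irrevocable choices. Their decision procedures rely on tree automata, and hence on ω-regular objectives. We determine exactly which Borel objectives can be added. For ATL\* module checking, the only requirement is that finite two-player games combining the new objectives with parity conditions be decidable. For control, for Strategy Logic and for monadic second-order logic on the infinite tree, there is exactly one further requirement: each objective must be a finite Boolean combination of $F_\sigma$ sets. Every single Borel objective outside this class makes all three undecidable. As an application we settle the case of one-dimensional mean payoff. ATL\* module checking remains 3EXPTIME-complete with arbitrary thresholds. Strategy Logic is decidable with the atoms "mean payoff $>c$", and undecidable with the single atom "mean payoff $\ge 0$".

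## 1 Introduction

An open system must be correct whatever its environment does. *Module checking* [KV96] makes this precise for branching-time specifications: the environment may disable some of its own moves, and the specification must hold in every tree that can result. Jamroga and Murano [JM15] extended the problem to multi-agent systems and the logic ATL\* [AHK02]. Bozzelli and Murano [BM17] proved that this extension is 3EXPTIME-complete.

The distinctive feature of module checking is *irrevocability*: the environment's choice stays in force while further strategies are quantified. In control in reactive environments [KMTV00], which we call *module control*, there are two such choices. A controller disables moves first, and the controlled system must then pass module checking. Arbitrarily many are allowed in quantified CTL\*, in ATL\* with strategy contexts [LM15], in Strategy Logic [MMPV14], and in monadic second-order logic (MSO) on the infinite tree.

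All these formalisms are decidable by Rabin's theorem [Rab69], which confines them to ω-regular objectives. Many requirements on open systems are not ω-regular, for example a bound on long-run average cost. Two-player games with such objectives are often well understood. It is not clear that this helps, since one irrevocable choice affects infinitely many games at once.

We answer the question for all Borel objectives. Let $\mathcal W$ be a finite tuple of them, and call a finite game whose winning condition combines $\mathcal W$ with ω-regular conditions a *$\mathcal W$-game*.

- ATL\* module checking with $\mathcal W$ is decidable if and only if $\mathcal W$-games are decidable.
- Module control, Strategy Logic and MSO with $\mathcal W$ are decidable if and only if $\mathcal W$-games are decidable *and* every member of $\mathcal W$ is a finite Boolean combination of $F_\sigma$ sets.

The second statement characterizes the Borel predicates on branches to which Rabin's theorem extends. Together, the two statements show that a topological obstruction appears at exactly the second irrevocable choice.

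We also solve games that combine parity conditions with arbitrary thresholds on a liminf mean payoff $\mathrm{mp}$. This gives the last two columns of the following table. Atoms may be negated.

| | ω-regular only | atoms $\mathrm{mp}>c$ | atoms $\mathrm{mp}>c$, $\mathrm{mp}\ge c$ |
|---|---|---|---|
| ATL\* module checking | 3EXPTIME-complete [BM17] | 3EXPTIME-complete | 3EXPTIME-complete |
| CTL\* module control | 3EXPTIME-complete [KMTV00] | 3EXPTIME-complete | undecidable |
| Strategy Logic, MSO | decidable | decidable | undecidable |

**Related work.** ATL\* module checking has been extended to pushdown systems [BMP20], still with ω-regular objectives. Najib [Naj26] adds conjunctions of mean-payoff thresholds to ATL\* and shows that *model* checking is 2EXPTIME-complete in dimension one. Mean-payoff parity games were solved in [CHJ05], and games with unions of mean-payoff intervals in [HR14]. Our game algorithm builds on these two recursions and on Zielonka's [Zie98].

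On infinite words, essentially any non-regular predicate makes MSO undecidable when it may be applied to *quantified* sets [BKSZ20]. Our predicates apply only to the fixed colours along a branch. MSO with *quantification over* Borel sets of branches was studied in [BCMP26], and a recent preprint [Bor26] proves it undecidable. Our undecidability theorem needs no such quantifier, holds for each fixed set beyond the frontier, and uses only two irrevocable choices. We do not use [Bor26]. Its full text was not available to us, so some overlap in technique is possible. The general idea of comparing consecutive blocks through limit conditions goes back at least to the undecidability of MSO+U [BPT16].

## 2 Preliminaries

Let $\Sigma$ be a finite set of *colours*, and give $\Sigma^\omega$ the product topology. We write $\mathrm{BC}$ for the class of finite Boolean combinations of $F_\sigma$ sets. It is closed under continuous preimages. A sequence over a finite set of *priorities* satisfies the *parity condition* if the least priority occurring infinitely often is even. This condition is in $\mathrm{BC}$. Games with Borel winning conditions are determined [Mar75].

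Fix a tuple $\mathcal W=(W_1,\dots,W_m)$ of Borel subsets of $\Sigma^\omega$. For $w\in\Sigma^\omega$, the vector $\mathcal W(w)\in\{0,1\}^m$ records which $W_i$ contain $w$.

### 2.1 Concurrent Game Structures

A *concurrent game structure* (CGS) $\mathcal G$ has a finite set $S$ of states and an initial state $s_0$. Each state carries a set of atomic propositions and a colour. A partial transition function maps a state and one action per agent to a successor, and every state has a successor. If a coalition $A$ chooses its actions at a state, the *outcome set* of that choice consists of the successors that can result when the other agents complete it.

The *unwinding* of $\mathcal G$ is the tree of finite paths from $s_0$. A *branch* is an infinite path from the root. Its *colour word* lists the colours of its nodes, the root excluded.

A *pruning* is a subtree that keeps the root and at least one child of every kept node. In a pruning, the *$A$-options* at a node are the nonempty intersections of $A$'s outcome sets with the set of kept children.

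### 2.2 The Logics ATL\*[𝒲] and MSO[𝒲]

Formulas of ATL\*[$\mathcal W$] are given by
$$\varphi::=\mathtt{true}\mid p\mid W_i\mid\neg\varphi\mid\varphi\vee\varphi\mid\mathsf X\varphi\mid\varphi\,\mathsf U\,\varphi\mid\langle\!\langle A\rangle\!\rangle\varphi .$$
They are evaluated on the infinite paths of a pruning, with the usual temporal semantics and abbreviations $\mathsf F,\mathsf G$.

A path starting at any node determines a branch. It satisfies $W_i$ if the colour word of that branch is in $W_i$. For a prefix-independent objective such as mean payoff, this depends only on the path itself.

The formula $\langle\!\langle A\rangle\!\rangle\psi$ holds at a node $x$ if one can choose an $A$-option at every node so that all paths from $x$ that follow these options satisfy $\psi$. Formulas of this form are *basic*. A *state formula* is a Boolean combination of propositions and basic formulas. The fragment CTL\*[$\mathcal W$] uses only the full and the empty coalition, written $\mathsf E$ and $\mathsf A$.

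The logic MSO[$\mathcal W$] is MSO with the ancestor order and the node labels, extended by predicates $W_i(\Pi)$. Such a predicate says that the node set $\Pi$ is a branch whose colour word is in $W_i$. We interpret this logic on unwindings and on the tree $\Sigma^*$, where a node is coloured by its last letter.

### 2.3 Module Checking, Module Control and Games

In an *open* CGS, each state is either an *environment state*, where only a distinguished agent *env* has a choice, or a *system state*, where *env* has none. Given an open CGS and a state formula $\varphi$:

- *Module checking* asks whether $\varphi$ holds in every pruning that cuts only at environment nodes.
- *Module control* asks for a pruning $T$ that cuts only at system nodes, such that $\varphi$ holds in every pruning of $T$ that cuts only at environment nodes.

A *$\mathcal W$-game* has a finite set $V$ of coloured positions, an initial position, and for each $v\in V$ a nonempty family $M(v)$ of nonempty subsets of $V$. At $v$, Eve chooses $P\in M(v)$ and Adam chooses the next position in $P$. For each $u\in\{0,1\}^m$, an ω-regular language $L_u\subseteq V^\omega$ is given. Eve wins a play $\pi$ with colour word $w$ if $\pi\in L_{\mathcal W(w)}$. We say that $\mathcal W$-games are *decidable* if their winner can be computed.

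A game is in *normal form* if positions carry priorities and the winner depends only on $\mathcal W(w)$ and on the least priority $\mathrm{pr}(\pi)$ seen infinitely often. A product with deterministic automata and a latest appearance record [Tho97] puts every game in normal form.

We need the cost of the second step. Suppose the $L_u$ depend only on which of $N$ given sets of positions are visited infinitely often. Then the record multiplies the size by $2^{O(N\log N)}$ and uses $O(N\cdot2^{2^m})$ priorities. A priority stores the length of the hit prefix of the record, together with the set of $u$ for which that prefix is winning.

## 3 Decision procedures

We first reduce module checking to games, for arbitrary Borel objectives. We then do the same for MSO, for objectives in $\mathrm{BC}$. Finally we solve the games that arise from mean payoff.

### 3.1 From module checking to games

**Theorem 1.** *From an open CGS and an ATL\*[$\mathcal W$] state formula $\varphi$, one can construct a $\mathcal W$-game that Eve wins if and only if module checking fails. The construction takes triply exponential time and yields a game in normal form with doubly exponentially many priorities. Conversely, $\mathcal W$-games reduce both to module checking and to module control against CTL\*[$\mathcal W$].*

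As in [BM17], we label nodes with basic subformulas and verify the labels with deterministic word automata. Positional determinacy is no longer available, and a direct merging of strategies takes its place.

*Proof.* Let $B$ be the set of basic subformulas of $\varphi$. For $\beta=\langle\!\langle A\rangle\!\rangle\psi\in B$ and $u\in\{0,1\}^m$, we obtain an LTL formula $\psi_u$ by treating the maximal basic subformulas of $\psi$ as propositions and replacing each remaining $W_i$ by the truth value $u_i$. Let $\mathcal D_\beta$ be the product of deterministic parity automata for all the $\psi_u$. It has doubly exponential size and one acceptance condition for each $u$.

**Witnesses.** A set of children of a node is *$+$-legal* for $\beta$ if it is an $A$-option, and *$-$-legal* if it meets every $A$-option. A *$+$-witness* for $\beta$ at $x$ assigns $+$-legal sets to nodes so that all paths from $x$ that follow them satisfy $\psi$. A *$-$-witness* is defined in the same way, with $-$-legal sets and $\neg\psi$.

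By definition, $\beta$ holds at $x$ if and only if it has a $+$-witness there. A $-$-witness clearly excludes a $+$-witness.

If $\beta$ fails at $x$, then it has a $-$-witness. Indeed, consider the game in which $A$ picks an option and an opponent picks a child in it. The game is Borel, so the opponent has a winning strategy. For each node reachable under that strategy, fix one history leading to it that extends the history fixed for its parent. Assign to the node the set of the opponent's answers after that history.

**Plans and threads.** A *token* is a triple $(\beta,\epsilon,q)$, where $\epsilon\in\{+,-\}$ and $q$ is a state of $\mathcal D_\beta$. A *plan* at a node consists of:

- a nonempty set of kept children, which must contain all children at a system node;
- a set of formulas from $B$, claimed to hold at the node;
- for each token $(\beta,\epsilon,q)$, an $\epsilon$-legal set of kept children.

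Suppose every node of a pruning has a plan. At each node and for each $\beta$, a *thread* starts with the token $(\beta,\epsilon,q_0)$, where $q_0$ is initial and $\epsilon=+$ exactly when $\beta$ is claimed. A thread may move to any child in the set assigned to its token. When it does, $\mathcal D_\beta$ reads the propositions and claims of the node being left.

An infinite thread, along a branch with membership vector $u$, is *correct* if its run is accepting for $u$ exactly when its sign is $+$.

If all infinite threads are correct, then all claims are exact. This follows by induction on $\beta$: the sets used by the threads that start at $x$ form a witness at $x$.

Conversely, every pruning has plans with exact claims and only correct threads. Claim exactly the true formulas, and fix a witness for every $\beta$ at every node. An *origin* of the token $(\beta,\epsilon,q)$ at $y$ is an ancestor $x$ of $y$, possibly $y$ itself, such that:

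- $\beta$ has sign $\epsilon$ at $x$;
- the path from $x$ to $y$ follows the witness at $x$;
- this path takes $\mathcal D_\beta$ from $q_0$ to $q$.

At $y$, assign to the token the set prescribed by the witness of its origin closest to the root. If the token has no origin, assign any legal set.

The token of a thread has an origin at its first node, and the origin used at one node is still an origin at the next. So the origin used can only move towards the root, and it stabilizes at some node $x$. The branch then follows the witness at $x$, and the run of the thread eventually coincides with the run started at $x$. Acceptance depends only on the tail of a run, and $u$ depends only on the branch. Hence the thread is correct.

**The game.** Eve chooses a plan and Adam chooses a kept child. Eve wins if the first plan falsifies $\varphi$ and all infinite threads along the resulting branch are correct. By the above, she wins exactly when module checking fails.

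For each $u$, a nondeterministic parity automaton with doubly exponentially many states recognizes her losses, by guessing an incorrect thread. Determinizing it [Pit07] gives triply exponentially many states and doubly exponentially many priorities. Take the product of these automata with the CGS, and pass to normal form. The number of plans is at most triply exponential, so the stated bounds hold.

**The converse.** Given a game in normal form, take as states the pairs $(v,P)$ with $P\in M(v)$, coloured like $v$. The successors of $(v,P)$ are all $(v',P')$ with $v'\in P$. Let $\chi$ say two things: each node $(v,P)$ keeps a child $(v',\cdot)$ for every $v'\in P$, and all paths are won by Eve. This is a CTL\*[$\mathcal W$] formula.

Eve wins if and only if, for some first move $P$, the structure started at $(v_0,P)$ has a pruning that satisfies $\chi$. If all states are system states, this is module control for $\chi$. If all are environment states, it is the failure of module checking for $\neg\chi$. ∎

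### 3.2 From MSO to games

**Theorem 2.** *Suppose that every $W_i$ is in $\mathrm{BC}$. Then MSO[$\mathcal W$] model checking on unwindings reduces to $\mathcal W$-games, and $\mathcal W$-games reduce to the MSO[$\mathcal W$] theory of $\Sigma^*$.*

*Proof.* We use the classical fact that a $G_\delta$ set of branches is the set of branches that meet some node set $Z$ infinitely often. To see this, write it as a decreasing intersection of open sets $U_n$. For each $n$, put into $Z$ the minimal nodes among those of depth greater than $n$ all of whose branches lie in $U_n$.

Each $W_i$ is a fixed Boolean combination $b_i$ of $G_\delta$ sets. Call a tuple $\bar Z$ of node sets *faithful* if, for every $i$ and every branch, membership in $W_i$ agrees with $b_i$ applied to the statements "the branch meets $Z_j$ infinitely often". Faithful tuples exist, both in $\Sigma^*$ and in every unwinding.

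Given a sentence $\varphi$, replace each $W_i$ by its description in terms of $\bar Z$. This gives a plain MSO formula $\varphi'(\bar Z)$, and $\varphi$ holds if and only if some faithful tuple satisfies $\varphi'$. Let $\mathcal N$ be a nondeterministic parity tree automaton for $\varphi'$ [Rab69, Tho97].

Consider the game in which Eve chooses the $\bar Z$-labels of the children of the current node and a transition of $\mathcal N$, and Adam chooses a child. Eve wins if the run is accepting on the resulting branch and the faithfulness equivalences hold on it. This is a $\mathcal W$-game, and her winning strategies are exactly the faithful tuples equipped with an accepting run.

For the second claim, fix a $\mathcal W$-game and a faithful tuple on $\Sigma^*$. When Adam chooses a position $v'$, let a pointer in $\Sigma^*$ move to the child given by the colour of $v'$. The winning condition is ω-regular in the positions and the $\bar Z$-labels visited. So the game is the acceptance game of an alternating tree automaton reading $\bar Z$, and "Eve wins" is effectively MSO-definable in $\bar Z$ [MS95]. Faithfulness is definable in MSO[$\mathcal W$], and it remains to quantify $\bar Z$ existentially. ∎

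### 3.3 Games with mean-payoff thresholds

Now let the colours be integer weights, and let $\mathrm{mp}(\pi)$ be the limit inferior of the average weight of the first $n$ steps of $\pi$. The objectives are $\mathrm{mp}>a$ and $\mathrm{mp}\ge a$, for $a$ in a finite nonempty set $\Theta$ of rational thresholds.

**Theorem 3.** *Such a game in normal form, of size $n$ and with $D$ priorities, can be solved in time $n^{O(D|\Theta|)}$ times a polynomial in the largest absolute weight and the encoding length of $\Theta$.*

Insert a vertex for each choice of Eve, with the weight and priority of the current position. This gives an ordinary turn-based arena and preserves $\mathrm{mp}$. Eve's objective has the form
$$\Omega=\{\pi:\mathrm{mp}(\pi)\in J_{\mathrm{pr}(\pi)}\},$$
where each $J_d$ is a finite union of intervals. In particular, it is prefix-independent.

A *dominion* of a player is a nonempty set of vertices from which that player wins without the play leaving the set. As usual [Zie98], it suffices to find a dominion of either player, remove that player's attractor to it, and repeat.

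For each $a\in\Theta$, choose $a^-<a$ so that $[a^-,a)$ contains no threshold and no mean of a simple cycle. Call such a choice *admissible*. We allow each $J_d$ to be a Boolean combination of the half-lines $(a^-,\infty)$, $[a,\infty)$ and $(a,\infty)$. It changes value at no more than $3|\Theta|$ of these cuts, which we call its *boundaries*.

The algorithm treats $a^-$ as a symbol. Its only numerical queries ask where a player can enforce $\mathrm{mp}>e$, for $e=a$ or $e=a^-$. Values of mean-payoff games are means of simple cycles [EM79], computable in pseudo-polynomial time [ZP96]. So the run of the algorithm is the same for all admissible choices. We prove it correct for all of them simultaneously.

**Lemma 1.** *Let $\Psi\subseteq\{\mathrm{mp}>e\}$ be Borel and prefix-independent, and suppose that Eve wins $\Psi$ from every vertex. Then there are $\eta>0$ and $C$ such that, from every vertex, she can win $\Psi$ while ensuring for all $n$ that the first $n$ steps have total weight at least $(e+\eta)n-C$.*

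*Proof.* Let $\Psi_k$ be the set of plays in $\Psi$ that obey this bound with $\eta=1/k$ and $C=k$. These sets increase with $k$.

We first show that Eve wins some $\Psi_k$ from some vertex. Otherwise Adam can play in rounds. At the start of round $j$, let the history have length $N$. He picks $k\ge j$ such that its total weight is at most $eN+k$. He then follows a winning strategy against $\Psi_k$ until the bound fails. At that moment the whole history has average at most $e+1/j$. If some round never ends, the play is outside $\Psi$. If all rounds end, then $\mathrm{mp}\le e$. In both cases Adam wins against $\Psi$, a contradiction.

Let $U$ be the set of vertices from which Eve wins some $\Psi_k$. It is closed under her attractor. If its complement were nonempty, it would be a subarena that only Adam can leave, and Eve would win $\Psi$ everywhere in it. By the first part, she would win some $\Psi_k$ from one of its vertices, within the subarena. If Adam leaves the subarena, she switches to a strategy for $U$, at the price of a larger $k$. That vertex would thus be in $U$, a contradiction. So $U$ contains every vertex, and one $k$ serves for all. ∎

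Suppose all priorities are at least $d$. Let $G_{\rm Eve}$ be the subarena left after removing Eve's attractor to the vertices of priority $d$, and define $G_{\rm Adam}$ likewise. A dominion of either player in the opponent's subarena is a dominion in the whole arena.

A player who wins everywhere in their own subarena can *seek $d$*: follow a winning strategy inside the subarena, and attract to priority $d$ outside it. Then either priority $d$ is reached, or the play stays in the subarena and is won.

**Lemma 2.** *Let $\Psi\subseteq\{\mathrm{mp}>e\}$ be an objective of the above form that contains all plays with $\mathrm{pr}=d$ and $\mathrm{mp}\in(e,e+\eta_0)$, for some $\eta_0>0$. Then Eve wins $\Psi$ everywhere, provided that she wins:*

1. *$\mathrm{mp}>e$ everywhere;*
2. *$\Psi$ everywhere in $G_{\rm Eve}$;*
3. *$\Psi\cup\{\mathrm{mp}\le e\}$ everywhere.*

*If one of these conditions fails, Adam's winning region in the corresponding game is a dominion of his against $\Psi$.*

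*Proof.* The last sentence is immediate. Apply Lemma 1 to (1) and (2), with a common $\eta<\eta_0$. Let $\Delta$ be the total weight of the history minus $e+\eta$ times its length. Eve's round $k$ has three phases:

- she follows a strategy for (3) as long as $\Delta>0$;
- she follows the strategy for (1) for $k$ steps;
- she seeks $d$, using the strategy for (2).

If a first phase never ends, then $\mathrm{mp}>e$, so the play is in $\Psi$. If a third phase never ends, the play is in $\Psi$ as well.

Otherwise $\mathrm{pr}=d$, and $\Delta\le0$ infinitely often. Within any phase, $\min(\Delta,0)$ falls by at most a constant. So $\Delta\ge-O(k)$ during round $k$, which begins after at least $k(k-1)/2$ steps. Hence $\mathrm{mp}=e+\eta$, and the play is in $\Psi$. ∎

Now consider a general objective $\Omega$. By exchanging the players, we may assume that $J_d$ is bounded below. If $J_d=\emptyset$, put $\Psi=\emptyset$. Otherwise let $a=\inf J_d$, and put
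$$
\begin{array}{lll}
e=a, & \Psi=\Omega\cap\{\mathrm{mp}>e\} & \text{if } a\notin J_d,\\[2pt]
e=a^-, & \Psi=\big(\Omega\cup\{\mathrm{pr}=d,\ \mathrm{mp}<a\}\big)\cap\{\mathrm{mp}>e\} & \text{if } a\in J_d.
\end{array}
$$
In the second case $a$ is necessarily in $\Theta$. In both cases $\Psi$ satisfies the hypothesis of Lemma 2. Let $U$ be Eve's winning region for $\Psi$.

**Lemma 3.** *In the case $a\in J_d$, assume that $U$ does not change when $a^-$ is moved closer to $a$. If $U\neq\emptyset$, then $U$ is a dominion of Eve for $\Omega$. If $U=\emptyset$ and Adam wins against $\Omega$ everywhere in $G_{\rm Adam}$, then he wins against $\Omega$ everywhere.*

*Proof.* The first claim is clear if $a\notin J_d$, so let $a\in J_d$. Let $\Psi^k$ be $\Psi$ with $e$ replaced by $a-\delta_k$, where $\delta_k=\min(1/k,\,a-a^-)$. By assumption, Eve wins $\Psi^k$ everywhere in the subarena $U$. Let $C_k\ge1$ be a constant given by Lemma 1 for this game.

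In round $k$, Eve follows the corresponding strategy until three things have happened during the round:

- priority $d$ has been visited;
- the average of the whole history has been at most $a+1/k$;
- at least $kC_{k+1}$ steps have passed.

If round $k$ never ends, the play is in $\Psi^k$ and has $\mathrm{pr}\ne d$ or $\mathrm{mp}>a$. It is therefore in $\Omega$.

Otherwise $\mathrm{pr}=d$ and $\mathrm{mp}\le a$. Consider a history of length $n$ that has spent $n_j$ steps in round $j$. Its total weight is at least
$$an-C_1-\sum_j(\delta_j+1/j)\,n_j=an-o(n).$$
So $\mathrm{mp}=a\in J_d$, and the play is in $\Omega$.

For the second claim, first let $J_d\neq\emptyset$. In round $k$, Adam follows a winning strategy against $\Psi$ for at least one step, until the average of the history is at most $e+1/k$. He then seeks $d$. If a first phase never ends, the play is outside $\Psi$ and has $\mathrm{mp}>e$, so it is outside $\Omega$. If a second phase never ends, he wins. Otherwise $\mathrm{pr}=d$ and $\mathrm{mp}\le e$, so $\mathrm{mp}\notin J_d$. When $J_d=\emptyset$, the first phase is replaced by one arbitrary step. ∎

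*Proof of Theorem 3.* Compute $U$ by applying Lemma 2 repeatedly, removing Adam's attractor to each dominion found. If $U$ is empty, solve $\Omega$ in $G_{\rm Adam}$. Either this yields a dominion of Eve, or Lemma 3 applies. In every case we obtain a dominion for $\Omega$, remove its attractor, and repeat.

There are two kinds of recursive call. Calls on $G_{\rm Eve}$ and $G_{\rm Adam}$ increase $d$. Calls for $\Psi\cup\{\mathrm{mp}\le e\}$ replace $J_d$ by $J_d\cup(-\infty,a]$, which has one boundary fewer. So the recursion has depth $O(D|\Theta|)$, and each invocation makes $O(n^2)$ calls and queries.

By induction, the recursive calls are correct for every admissible choice. The computed set $U$ is therefore Eve's winning region for every such choice. This is the assumption needed in Lemma 3. ∎

## 4 Undecidability beyond Boolean combinations of $F_\sigma$ sets

**Theorem 4.** *Let $W\subseteq\Sigma^\omega$ be any Borel set outside $\mathrm{BC}$. Then module control against CTL\*[$W$] and the MSO[$W$] theory of $\Sigma^*$ are undecidable.*

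A *domino system* is a finite set of tiles with two binary relations $\mathit{Hor}$ and $\mathit{Ver}$. A *tiling* is a map $\tau$ from $\mathbb N^2$ to tiles such that $(\tau(x,y),\tau(x+1,y))\in\mathit{Hor}$ and $(\tau(x,y),\tau(x,y+1))\in\mathit{Ver}$ for all $x,y$. We use the theorem of Gurevich and Koryakov [GK72]: no decidable set contains all domino systems that have a doubly periodic tiling and none of those that have no tiling.

We write the columns of a tiling one after another along the branches of a tree. The difficulty is to compare equal heights in consecutive columns. A parity condition can do this if it has about twice as many priorities as the tiling's period. A set outside $\mathrm{BC}$ simulates parity conditions with any number of priorities.

**Encoding of tilings.** Fix a domino system. A *tower tree* has two kinds of nodes, *gates* and *cells*, and its root is a gate.

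- Each gate $b$ has one child, which begins a finite chain of $h(b)\ge2$ cells. This chain is the *tower* of $b$, and its cells have *levels* $1,\dots,h(b)$.
- Besides the next cell, if there is one, each cell has two children that are gates: its *good exit* and its *bad exit*.
- Each cell carries a tile. Consecutive tiles of a tower are related by $\mathit{Ver}$, and the first and last tiles of a tower are equal.

A *selector* $f$ assigns a level $f(b)\in[1,h(b)]$ to each gate $b$. Put $f^+(b)=\min(f(b)+1,h(b))$.

Consider a path that starts at a gate and is either infinite or ends at a gate. It is an *upper $f$-path* if it leaves the tower of each gate $c$ at a level greater than $f(c)$. It is an *$f$-path* if it leaves each such tower either at a level greater than $f(c)$ or by the bad exit of level $f(c)$. Every finite $f$-path extends to an infinite one.

Let $\Lambda$ be any set of branches. For a selector $f$ and a gate $b$, define:

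- $\mathrm{Good}(f,b)$: on every infinite $f$-path from $b$, all gates $c$ satisfy $f(c)<h(c)$; moreover, if the path exits at the selected level infinitely often, then its branch is not in $\Lambda$.
- $\mathrm{Match}(f,b)$: on every infinite upper $f$-path from $b$, the selected tiles of consecutive towers are related by $\mathit{Hor}$.
- $\mathrm{Top}(f,b)$: on every infinite upper $f$-path from $b$, all gates $c$ satisfy $f(c)+1=h(c)$.

**Definition 1.** A tower tree is *aligned by* $\Lambda$ if the following hold.

- **(A1)** $\mathrm{Good}(f,\text{root})$ holds for the constant selector $f=1$.
- **(A2)** Whenever $\mathrm{Good}(f,b)$ holds, a finite $f$-path leads from $b$ to a gate $b'$ that satisfies $\mathrm{Match}(f,b')$ and at least one of $\mathrm{Top}(f,b')$ and $\mathrm{Good}(f^+,b')$.

**Lemma 4.** *If some tower tree is aligned by some set $\Lambda$, then there is a tiling.*

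*Proof.* Let $f_n(c)=\min(n,h(c))$, so that $f_n^+=f_{n+1}$. Let $b_0$ be the root. As long as $\mathrm{Good}(f_n,b_{n-1})$ holds, let $b_n$ be the gate provided by (A2). By (A1), $b_1$ is defined.

Suppose $b_n$ is defined. For $i\le n$, every gate on an $f_i$-path from $b_{i-1}$ has height greater than $i$, by $\mathrm{Good}(f_i,b_{i-1})$. So the path from $b_{i-1}$ to $b_i$ uses only exits of level at least $i$.

Let $\pi$ be the path from $b_n$ that always takes the good exit of the last cell. By induction along $\pi$, it is an $f_n$-path and all its towers have height greater than $n$.

It follows that, for each $j\le n$, the path from $b_j$ to $b_n$ followed by $\pi$ is an upper $f_j$-path. By $\mathrm{Match}(f_j,b_j)$, level $j$ respects $\mathit{Hor}$ along $\pi$. So the towers of $\pi$ tile a strip of height $n$.

If $\mathrm{Top}(f_n,b_n)$ holds, these towers have height $n+1$. Their first and last tiles agree, so the strip can be repeated vertically. Otherwise $b_{n+1}$ is defined. If the first case never occurs, there are strips of every height, and a tiling exists by compactness. ∎

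**Lemma 5.** *If there is a doubly periodic tiling, then some tower tree is aligned by the parity condition of some assignment of finitely many priorities to its nodes.*

*Proof.* Let $\tau$ be a tiling with vertical period $k$. Give every tower height $k+1$. If a gate has $x$ gates strictly above it, put the tile $\tau(x,i)$ at level $i$ of its tower. Give the good exit of level $i$ priority $2i$, and the bad exit priority $2i+1$. Give all other nodes priority $2k+4$. Let $\Lambda$ be the set of branches that satisfy the parity condition.

We first observe:

$(*)$ If $f$ has the constant value $i\le k$ on all gates reachable from $b$ by $f$-paths, then $\mathrm{Good}(f,b)$ holds.

Indeed, on an $f$-path that exits at level $i$ infinitely often, the least recurring priority is $2i+1$. This proves (A1).

For (A2), assume $\mathrm{Good}(f,b)$. Let $R$ be the set of gates reachable from $b$ by $f$-paths, so that $f\le k$ on $R$. For $c\in R$, let $R(c)\subseteq R$ be the set of gates reachable from $c$ by upper $f$-paths, including $c$.

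We claim that $f$ is constant on some $R(c)$. Suppose not. From any $c\in R$ we can then perform the following round, where $i$ is the minimum of $f$ on $R(c)$.

1. Follow an upper $f$-path to a gate where $f$ has value $i$.
2. Take the good exit of level $i+1$, reaching a gate $c'\in R(c)$.
3. Follow an upper $f$-path to a gate $c''$ with $f(c'')>i$. Such a gate exists because $f$ is not constant on $R(c')\subseteq R(c)$.
4. Take the bad exit of level $f(c'')$.

Every exit used in the round has level greater than $i$, and the good exit of level $i+1$ is among them. So the least priority of the round is $2i+2$, which is even.

Each round ends in $R$, so we can perform infinitely many rounds starting from $b$. The result is an $f$-path that exits at the selected level infinitely often. Its least recurring priority is the least priority of some round, so its branch is in $\Lambda$. This contradicts $\mathrm{Good}(f,b)$ and proves the claim.

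Let $f$ have the constant value $i$ on $R(b')$, where $b'\in R$. Then $\mathrm{Match}(f,b')$ holds, because $\tau$ is a tiling. If $i=k$, then $\mathrm{Top}(f,b')$ holds. If $i<k$, then every $f^+$-path from $b'$ stays in $R(b')$, where $f^+$ has the constant value $i+1\le k$. So $(*)$ gives $\mathrm{Good}(f^+,b')$. ∎

**Simulation of parity conditions.** The next lemma is the only place where we use the hypothesis on $W$. Part (a) is Wadge's game argument. Part (b) is in the spirit of Harrington's lemma on injective reductions [Ste80].

**Lemma 6.** *Let $W$ be Borel and outside $\mathrm{BC}$. Let $T$ be a tower tree whose nodes carry finitely many distinct priorities.*

*(a) $T$ can be coloured so that the colour word of a branch is in $W$ exactly when the branch satisfies the parity condition.*

*(b) There is an order embedding $\iota$ of $T$ into $\Sigma^*$ such that the limit of $\iota$ along a branch is in $W$ exactly when the branch satisfies the parity condition.*

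*Proof.* Let all priorities be below $K-1$. Consider the game in which Player I writes priorities from $[0,K]$ and Player II answers each with a colour. Player II wins if the following are equivalent: the priorities satisfy the parity condition, and the colours form a word in $W$.

This game is Borel. A winning strategy for Player I would exhibit $W$ as a continuous preimage of the complement of a parity condition, and so put $W$ in $\mathrm{BC}$. Hence Player II wins. Her strategy is a map $\lambda:[0,K]^*\to\Sigma^*$ that preserves lengths and prefixes.

For (a), colour each non-root node with the last letter of $\lambda(w)$, where $w$ lists the priorities on the path to that node, the root excluded.

For (b), let $N=\{K-1,K\}$. For every word $w$, the set $wN^\omega$ contains both a sequence that satisfies the parity condition and one that does not. Their images under $\lambda$ differ. So there are $v,v'\in N^*$ such that $\lambda(wv)$ and $\lambda(wv')$ are incomparable. Applying this twice gives three words in $N^*$ with pairwise incomparable images.

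Define words $w(x)$ from the root downwards, starting with the empty word. For the at most three children $y$ of $x$, choose $v_y\in N^*$ so that the words $\lambda(w(x)v_y)$ are pairwise incomparable. Put $w(y)=w(x)\,v_y\,p_y$, where $p_y$ is the priority of $y$. Then $\iota(x)=\lambda(w(x))$ is an order embedding. The inserted priorities exceed all those of $T$, so they do not affect the parity condition along a branch. ∎

**Construction of the formula.** We use propositions $\mathit{gate}$, $\mathit{bad}$ and $\mathit{last}$, one proposition for each tile, and two marks $x$ and $y$. There is a CTL formula $\mathit{Sel}$ saying that $x$ and $y$ each mark exactly one cell of every tower and no gate, and that $y$ marks $f^+$ when $x$ marks $f$. Define
$$
\begin{aligned}
\mathit{in}_x&=\mathit{gate}\to\mathsf X\big(\neg\mathit{gate}\;\mathsf U\;(x\wedge\mathsf X(\neg\mathit{gate}\vee\mathit{bad}))\big),\\
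\mathit{up}_x&=\mathit{gate}\to\mathsf X\big(\neg\mathit{gate}\;\mathsf U\;(x\wedge\mathsf X\neg\mathit{gate})\big),\\
\mathit{Good}_x&=\mathsf A\big(\mathsf G\,\mathit{in}_x\to(\mathsf G\neg(x\wedge\mathit{last})\wedge(\mathsf{GF}(x\wedge\mathsf X\,\mathit{gate})\to\neg W))\big),\\
\mathit{Match}_x&=\mathsf A\Big(\mathsf G\,\mathit{up}_x\to\mathsf G\bigwedge_t\big((x\wedge t)\to\mathsf X(\neg x\;\mathsf U\;(x\wedge\textstyle\bigvee_{(t,t')\in\mathit{Hor}}t'))\big)\Big),\\
\mathit{Top}_x&=\mathsf A\big(\mathsf G\,\mathit{up}_x\to\mathsf G(x\to\mathsf X\,\mathit{last})\big).
\end{aligned}
$$
Let $\theta$ be $\mathit{Sel}\to(\theta_1\wedge\theta_2)$, where
$$
\begin{aligned}
\theta_1&=\mathsf{AG}(\mathit{gate}\to\mathsf{AX}\,x)\to\mathit{Good}_x,\\
\theta_2&=\mathsf{AG}\Big((\mathit{gate}\wedge\mathit{Good}_x)\to\mathsf E\big(\mathit{in}_x\;\mathsf U\;(\mathit{gate}\wedge\mathit{Match}_x\wedge(\mathit{Top}_x\vee\mathit{Good}_y))\big)\Big).
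\end{aligned}
$$
These formulas transcribe Definition 1. If the atom $W$ is read as membership in $\Lambda$, then a tower tree is aligned by $\Lambda$ if and only if $\theta$ holds at its root under every marking by $x$ and $y$.

*Proof of Theorem 4.* We build a turn-based open CGS. A *main state* consists of a colour and a local label: good gate, bad gate, non-last cell with a tile, or last cell with a tile. The initial state is a gate. The successors of a main state are all main states and two *probes*, $\mathit{probe}_x$ and $\mathit{probe}_y$. The successors of a probe are two sinks, $\mathit{yes}$ and $\mathit{no}$. The probes are the only environment states. Each state is named by its own proposition.

Let $\mathit{Shape}$ say that every main node keeps both probes and that the main nodes form a tower tree. This is expressible in CTL\*. The number and kinds of children, and the relation $\mathit{Ver}$, are local conditions. Equality of the first and last tiles needs one until-formula per tile. Finiteness of the towers is $\mathsf A(\mathsf G\,\mathit{main}\to\mathsf{GF}\,\mathit{gate})$.

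Obtain $\theta'$ from $\theta$ by restricting all path quantifiers to main paths, and then replacing $x$ by $\mathsf{EX}(\mathit{probe}_x\wedge\mathsf{EX}\,\mathit{yes})$, and $y$ likewise.

The controller prunings that satisfy $\mathit{Shape}$ are exactly the coloured tower trees. The environment cannot affect $\mathit{Shape}$, and its prunings realize exactly all markings. So module control succeeds for $\mathit{Shape}\wedge\theta'$ if and only if some coloured tower tree is aligned by the set of its branches with colour word in $W$.

By Lemmas 5 and 6(a), this is the case if there is a doubly periodic tiling. By Lemma 4, it is not the case if there is no tiling. Hence module control is undecidable by [GK72].

For MSO, write a sentence saying that some labelled set $E\subseteq\Sigma^*$, ordered by the prefix relation, is a tower tree that satisfies $\theta$ under all markings. Here the atom $W$, on an infinite path of $E$, is evaluated on the branch of $\Sigma^*$ containing that path. By Lemmas 5 and 6(b), the sentence is true if there is a doubly periodic tiling. By Lemma 4, it is false if there is no tiling. ∎

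## 5 The decidability frontier

We can now state the main result.

**Theorem 5.** *Let $\mathcal W$ be a finite tuple of Borel sets. Module checking against ATL\*[$\mathcal W$] is decidable if and only if $\mathcal W$-games are decidable. Moreover, the following are equivalent:*

1. *The MSO[$\mathcal W$] theory of $\Sigma^*$ is decidable.*
2. *MSO[$\mathcal W$] model checking on unwindings of finite CGS is decidable.*
3. *Module control against CTL\*[$\mathcal W$] is decidable.*
4. *Every $W_i$ is in $\mathrm{BC}$, and $\mathcal W$-games are decidable.*

*Proof.* The first statement is Theorem 1. By Theorem 2, (4) implies (2). Next, (2) implies (1) and (3), because $\Sigma^*$ is an unwinding and prunings are sets of nodes. Finally, each of (1) and (3) implies that all $W_i$ are in $\mathrm{BC}$, by Theorem 4. Decidability of the games then follows from Theorem 2 in case (1), and from Theorem 1 in case (3). ∎

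**Corollary 1.** *Condition (4) also characterizes the decidability of model checking for quantified CTL\*, ATL\* with strategy contexts, and Strategy Logic, each extended by the atoms $W_i$.*

*Proof.* Quantified propositions and perfect-recall strategies are labellings of the unwinding. So all three logics translate into MSO[$\mathcal W$], and (2) implies their decidability.

Conversely, encoding prunings as labellings expresses module control in quantified CTL\*. The standard embedding into the other two logics [LM15] introduces, for each quantified proposition, an agent who answers yes or no at a side state attached to every node. One further agent chooses paths. The original paths and their colours are unchanged, so the embedding preserves the atoms $W_i$. Hence decidability of any of the three logics implies (3). ∎

For mean payoff, we let weights and thresholds be part of the input, written in binary.

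**Theorem 6.**

*(a) ATL\* module checking with atoms $\mathrm{mp}>c$ and $\mathrm{mp}\ge c$ is 3EXPTIME-complete.*

*(b) With atoms $\mathrm{mp}>c$ only, CTL\* module control is 3EXPTIME-complete, and model checking is decidable for MSO and for the logics of Corollary 1.*

*(c) With the single atom $\mathrm{mp}\ge0$ and weights $\pm1$, all the problems in (b) are undecidable. So is the MSO theory of the binary tree $\{-1,+1\}^*$ with this predicate.*

*Proof.* (a) The construction of Theorem 1 depends only on the number of atoms, not on the sets they denote. It yields a game of triply exponential size with doubly exponentially many priorities. Theorem 3 solves this game in triply exponential time. Hardness holds already without the atoms [BM17].

(b) Each set $\{\mathrm{mp}>c\}$ is $F_\sigma$, since it says that for some $k$ all averages from time $k$ on are at least $c+1/k$. So the reduction of Theorem 2 is uniform in the weights and thresholds, and Theorem 3 gives decidability.

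For the complexity of module control, replace the $i$-th atom by $\mathsf{FG}\neg z_i$, where $z_i$ is a fresh proposition. An alternating parity automaton with exponentially many states checks the negated formula on trees labelled by the two prunings and the $z_i$ [KVW00]. Remove alternation, project away the environment's pruning, complement, and remove alternation again [MS95].

The result has triply exponentially many states and doubly exponentially many priorities. Use it as $\mathcal N$ in the game of Theorem 2, with Eve also choosing the controller's pruning, and apply Theorem 3. Hardness holds already without the atoms [KMTV00].

(c) By Theorem 5 and Corollary 1, it suffices to show that $\{\mathrm{mp}\ge0\}$ is not in $\mathrm{BC}$. This is known (see [Cha07]), and we recall a proof. The set of sequences $(x_n)\in\mathbb N^\omega$ that tend to infinity is $\mathbf\Pi^0_3$-complete [Kec95, §23.A], so it is not in $\mathrm{BC}$.

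Map such a sequence continuously to a word over $\{-1,+1\}$, as follows. Begin with $(+1)(-1)$. At stage $n$, if the current length is $L$, append $(-1)^k(+1)^k$ with $k=\lceil L/(x_n+1)\rceil$. The least average during this stage is $-k/(L+k)$. Hence the word has $\mathrm{mp}\ge0$ if and only if $x_n\to\infty$. ∎

The restriction to one weight function cannot simply be dropped. Games with Boolean combinations of multidimensional mean-payoff conditions are undecidable [Vel15], and the converse reduction of Theorem 1 transfers this to module checking.

The positive side of Theorem 5 also covers boundedness objectives, such as "the waiting times between requests and grants are bounded".

**Corollary 2.** *If every $W_i$ is definable in weak MSO with the unbounding quantifier, then all the problems in Theorem 5 and Corollary 1 are decidable.*

*Proof.* Such sets are in $\mathrm{BC}$ [Boj11]. The winning condition of a $\mathcal W$-game is then definable in the same logic, and finite games with such conditions are decidable [Boj14]. ∎

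## 6 Conclusion

We have characterized the Borel objectives with which reasoning about irrevocable choices stays decidable. With one such choice, as in ATL\* module checking, it is enough to be able to solve finite games. With two or more, the objectives must also be Boolean combinations of $F_\sigma$ sets, and nothing else is required. For mean payoff, this frontier separates strict from non-strict thresholds, although the finite games are decidable for both.

Our results assume finite structures and perfect information. The game constructions of Theorems 1 and 2 are products with finite automata, which makes pushdown systems with objectives on the stack height a natural next case. We have also not treated formulas that mix liminf and limsup averages of one weight function. By Theorem 1, module checking for them amounts to solving the corresponding finite games.

## References

- [AHK02] R. Alur, T. A. Henzinger, O. Kupferman. Alternating-time temporal logic. *J. ACM* 49(5), 2002.
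- [BCMP26] M. Bojańczyk, A. Casares, S. Manthe, P. Parys. Automata for MSO over infinite trees with quantification over Borel sets of branches. arXiv:2611.10136.
- [BKSZ20] M. Bojańczyk, E. Kelmendi, R. Stefański, G. Zetzsche. Extensions of ω-regular languages. LICS 2020.
- [BM17] L. Bozzelli, A. Murano. On the complexity of ATL and ATL\* module checking. GandALF 2017. arXiv:1709.02107.
- [BMP20] L. Bozzelli, A. Murano, A. Peron. Module checking of pushdown multi-agent systems. arXiv:2003.04728.
- [Boj11] M. Bojańczyk. Weak MSO with the unbounding quantifier. *Theory Comput. Syst.* 48(3), 2011.
- [Boj14] M. Bojańczyk. Weak MSO+U with path quantifiers over infinite trees. ICALP 2014.
- [Bor26] *The Borel monadic theory of the binary tree is undecidable.* Preprint, arXiv:2612.49160.
- [BPT16] M. Bojańczyk, P. Parys, S. Toruńczyk. The MSO+U theory of (N,<) is undecidable. STACS 2016.
- [Cha07] K. Chatterjee. Concurrent games with tail objectives. *Theor. Comput. Sci.* 388, 2007.
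- [CHJ05] K. Chatterjee, T. A. Henzinger, M. Jurdziński. Mean-payoff parity games. LICS 2005.
- [EM79] A. Ehrenfeucht, J. Mycielski. Positional strategies for mean payoff games. *Int. J. Game Theory* 8, 1979.
- [GK72] Y. Gurevich, I. Koryakov. Remarks on Berger's paper on the domino problem. *Siberian Math. J.* 13, 1972.
- [HR14] P. Hunter, J.-F. Raskin. Quantitative games with interval objectives. FSTTCS 2014.
- [JM15] W. Jamroga, A. Murano. Module checking of strategic ability. AAMAS 2015.
- [Kec95] A. S. Kechris. *Classical Descriptive Set Theory.* Springer, 1995.
- [KMTV00] O. Kupferman, P. Madhusudan, P. S. Thiagarajan, M. Y. Vardi. Open systems in reactive environments: control and synthesis. CONCUR 2000.
- [KV96] O. Kupferman, M. Y. Vardi. Module checking. CAV 1996.
- [KVW00] O. Kupferman, M. Y. Vardi, P. Wolper. An automata-theoretic approach to branching-time model checking. *J. ACM* 47(2), 2000.
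- [LM15] F. Laroussinie, N. Markey. Augmenting ATL with strategy contexts. *Inf. Comput.* 245, 2015.
- [Mar75] D. A. Martin. Borel determinacy. *Ann. Math.* 102, 1975.
- [MMPV14] F. Mogavero, A. Murano, G. Perelli, M. Y. Vardi. Reasoning about strategies: on the model-checking problem. *ACM Trans. Comput. Log.* 15(4), 2014.
- [MS95] D. E. Muller, P. E. Schupp. Simulating alternating tree automata by nondeterministic automata. *Theor. Comput. Sci.* 141, 1995.
- [Naj26] M. Najib. Alternating-time temporal logic with mean-payoff guarantees. arXiv:2608.01499.
- [Pit07] N. Piterman. From nondeterministic Büchi and Streett automata to deterministic parity automata. *Log. Methods Comput. Sci.* 3(3), 2007.
- [Rab69] M. O. Rabin. Decidability of second-order theories and automata on infinite trees. *Trans. AMS* 141, 1969.
- [Ste80] J. R. Steel. Analytic sets and Borel isomorphisms. *Fund. Math.* 108, 1980.
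- [Tho97] W. Thomas. Languages, automata, and logic. In *Handbook of Formal Languages*, vol. 3, Springer, 1997.
- [Vel15] Y. Velner. Robust multidimensional mean-payoff games are undecidable. FoSSaCS 2015.
- [Zie98] W. Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. *Theor. Comput. Sci.* 200, 1998.
- [ZP96] U. Zwick, M. Paterson. The complexity of mean payoff games on graphs. *Theor. Comput. Sci.* 158, 1996.
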